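# A short proof of the borderline central limit theorem for ρ-mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad proved a central limit theorem for stationary ρ-mixing sequences under a moment condition involving $\exp(a\sum_{i\le\log_2 n}\rho(2^i))$ with $a>2$. Matsui recently obtained a version at the borderline $a=2$ by refining each of her estimates. We give a short, self-contained proof of a stronger theorem. If blocks are tripled instead of doubled, every $a>1.882$ is admissible, so no borderline analysis is needed.

## 1. Introduction

Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary sequence of real random variables. Put $S_n=X_1+\dots+X_n$, $\sigma_n^2=\operatorname{Var}S_n$ and $\mathcal F_m^n=\sigma(X_t:m\le t\le n)$. Let
$$\rho(n)=\sup\{|\operatorname{Corr}(V,W)|:\ V\in L^2(\mathcal F_{-\infty}^0),\ W\in L^2(\mathcal F_n^\infty)\}.$$
Throughout we assume
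$$EX_0=0,\qquad EX_0^2<\infty,\qquad \sigma_n\to\infty,\qquad \rho(n)\to0. \tag{1}$$
We say that *the CLT holds* if $S_n/\sigma_n\to N(0,1)$ in distribution. For real $x\ge1$ put
$$R(x)=\sum_{1\le i\le \log_2x}\rho(2^i).$$

### Known results

Ibragimov [4] proved the CLT when $R$ is bounded, and also when $E|X_0|^{2+\delta}<\infty$ for some $\delta>0$. Bradley [1, 2] showed that (1) alone is not enough, and that moments have to be traded against the mixing rate.

Let $g:[0,\infty)\to[0,\infty)$ be non-decreasing. Peligrad [7] proved the CLT under the condition
$$E[X_0^2g(|X_0|)]<\infty,\qquad g(\sqrt n)\ge c\,e^{aR(n)}\ \text{ for some $c>0$ and all large } n, \tag{2}$$
provided that $a>2$.

Matsui's theorem concerns the borderline $a=2$. To state it, fix $\delta\in(0,1)$ and $0<\varepsilon_1<\varepsilon_2<1$. Let $q_0$ be a non-increasing slowly varying function with $\sum_i q_0(2^i)^{1/2}<\infty$. Put
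$$\underline h(n)=c_0\exp\Big(-\frac{R(n^{1-\varepsilon_1})}{1-\varepsilon_2}\Big),\qquad p_i=\big\lfloor 2^i\,\underline h(2^i)^4\,q_0(2^i)\big\rfloor ,$$
where the value of the constant $c_0>0$ will not matter. Take $k_0$ such that $\rho(p_i)<1$ for $i\ge k_0$, and set
$$h_\delta(n)=\exp\Big(5\sum_{1\le i\le\log_2n}\rho(2^i)^{2/(2+\delta)}\Big),\qquad h_d(n)=\prod_{k_0\le i\le\log_2n}(1-\rho(p_i))^{-2}.$$

**Theorem M** (Matsui [5, Theorem 2.2]). *Assume (1) and $E[X_0^2g(|X_0|)]<\infty$. Suppose that, for some $c>0$ and all large $n$,*
$$g\Big(\sqrt n\,\big(h_\delta(n)\,h_d(n)^{(2+\delta)/4}\big)^{-1/\delta}\Big)\ge c\,h_d(n). \tag{3}$$
*Then the CLT holds.*

The proof in [5] is the only one I know of. It uses Ibragimov's theorem that $\sigma_n^2/n$ is slowly varying, two variance lemmas from [7], the uniform integrability criterion for the CLT, and the known case of bounded $R$. To these it adds refined upper and lower variance bounds and a refined moment inequality, each with its own auxiliary slowly varying function.

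### What is new

Put
$$a_0=\frac{4\sqrt5}{3\log_23}=1.8810\ldots$$
We have $a_0<2$ because $\frac{2\sqrt5}3<\frac32<\log_23$, which amounts to $80<81$ and $8<9$.

**Theorem 1.** *Assume (1), and suppose that for some $a>a_0$*
$$e^{aR(x)}\,E[X_0^2;\,X_0^2>x]\to0\qquad(x\to\infty). \tag{4}$$
*Then the CLT holds.*

**Corollary 2.** *Under (1), condition (2) implies the CLT for every $a>a_0$. The case $a=2$ contains Theorem M.*

*Proof.* Since $R(x)=R(\lfloor x\rfloor)$ and $g$ is non-decreasing, (2) gives, for large $x$,
$$e^{aR(x)}E[X_0^2;X_0^2>x]\le c^{-1}E[X_0^2g(|X_0|);X_0^2>x]\to0 .$$
This is (4).

Now assume the hypotheses of Theorem M. As $h_\delta,h_d\ge1$, condition (3) gives $g(\sqrt n)\ge c\,h_d(n)$. The function $\underline h$ is bounded and $q_0(2^i)\to0$, so $p_i\le2^i$ for large $i$. For such $i$ we have $(1-\rho(p_i))^{-2}\ge e^{2\rho(2^i)}$. Hence $h_d(n)\ge c'e^{2R(n)}$ for some $c'>0$, and (2) holds with $a=2$. ∎

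(In [5], $h_d$ is written as $\exp(-2\sum\log(1-\rho(p_i)))$. Reading this logarithm in base 2 only increases $h_d$, and the deduction is unchanged.)

The proof of Theorem 1 uses no earlier result on mixing sequences and no theory of slow variation. Two ideas make it short.

* **Triple the blocks.** To first order in $\rho$, doubling a block changes its variance per term by a factor between $1-\rho$ and $1+\rho$. Identity (7) below shows that for tripling the corresponding bounds are $1\pm\frac{2\sqrt5}{3}\rho$. One tripling does the work of $\log_23>\frac{2\sqrt5}3$ doublings. This gain lets all the other estimates be crude.
* **Estimate only a ratio of variances.** One recursion for this ratio replaces the separate upper and lower variance bounds, and it needs no preliminary estimate.

The plan of truncating, with a variance bound for the tail and a fourth moment bound for the rest, is Peligrad's [7]. Lemma 4 is a variant of her Lemma 3. Section 5 is the standard blocking argument behind the uniform integrability criterion of Denker [3] and Mori and Yoshihara [6]. That criterion is quoted in [5]; here we prove what we need.

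## 2. The variance estimate

Extend $\rho$ to a non-increasing function on $[1,\infty)$ by $\rho(x)=\rho(\lfloor x\rfloor)$. Put $\lambda=\sqrt{a_0/a}\in(0,1)$. Constants $C$ depend only on the law of $(X_t)$ and on $a$.

Call a Borel function $f$ *centred* if $f(X_0)$ has mean zero and finite variance. For such $f$ and $k\ge0$ define
$$T_k(f)=\sum_{t=1}^{3^k}f(X_t),\qquad s_k=\sigma_{3^k},\qquad M_k(f)=\max_{0\le j\le k}\frac{\|T_j(f)\|_2}{s_j}.$$
Every $\sigma_n$ is positive, since $m\sigma_n\ge\sigma_{mn}\to\infty$ as $m\to\infty$. For the identity function, $M_k(\mathrm{id})=1$. Define also
$$\theta_k=\min_{0\le j\le k}\Big(\rho(3^j)+\frac{2s_j}{s_k}\Big).$$
By (1), $\limsup_k\theta_k\le\rho(3^j)$ for every $j$. Hence $\theta_k\to0$.

For given $f$ and $k$, let $A_0=T_k(f),A_1,A_2,\dots$ be the sums of $f(X_t)$ over consecutive blocks of length $n=3^k$. Let $j$ attain the minimum in $\theta_k$, and let $A'$ be $A_0$ shifted $3^j$ steps into the past. Then $A'$ has the law of $A_0$ and is $\mathcal F_{-\infty}^{n-3^j}$-measurable. Moreover, $A_0-A'$ is the difference of two translates of $T_j(f)$. So for every $W\in L^2(\mathcal F_{n+1}^\infty)$,
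$$|E[A_0W]|\le\big(\rho(3^j)\|T_k(f)\|_2+2\|T_j(f)\|_2\big)\|W\|_2\le\theta_kM_k(f)\,s_k\|W\|_2. \tag{5}$$

**Lemma 3.** *We have $s_{k+1}/s_k\to\sqrt3$, and*
$$s_j\le C(2/3)^{k-j}s_k\qquad(0\le j\le k). \tag{6}$$
*For every centred $f$ and every $k\ge0$,*
$$M_k(f)^2\le C\,e^{aR(3^{\lambda k})}\,E f(X_0)^2 .$$

*Proof.* By stationarity $E[A_1A_2]=E[A_0A_1]$. Therefore
$$\|T_{k+1}(f)\|_2^2-3\|T_k(f)\|_2^2=2E[A_0(2A_1+A_2)]. \tag{7}$$
By (5) with $W=A_1$,
$$\|2A_1+A_2\|_2^2=5\|A_0\|_2^2+4E[A_0A_1]\le(5+4\theta_k)M_k(f)^2s_k^2 .$$
Applying (5) again, with $W=2A_1+A_2$, we obtain
$$\Big|\|T_{k+1}(f)\|_2^2-3\|T_k(f)\|_2^2\Big|\le3\gamma_kM_k(f)^2s_k^2,\qquad \gamma_k:=\tfrac23\theta_k\sqrt{5+4\theta_k}. \tag{8}$$
For $f=\mathrm{id}$ this reads $|s_{k+1}^2-3s_k^2|\le3\gamma_ks_k^2$. So $s_{k+1}/s_k\to\sqrt3$, and (6) follows because $\sqrt3>3/2$.

Use (8) as an upper bound for $f$ and as a lower bound for $\mathrm{id}$. Once $\gamma_k<1$, this gives
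$$M_{k+1}(f)^2\le\frac{1+\gamma_k}{1-\gamma_k}\,M_k(f)^2 .$$
As $k\to\infty$,
$$\frac1{\theta_k}\ln\frac{1+\gamma_k}{1-\gamma_k}\to\frac{4\sqrt5}3=a\lambda^2\log_23<a\lambda\log_23 .$$
So the factor $(1+\gamma_k)/(1-\gamma_k)$ is at most $\exp(a\lambda(\log_23)\theta_k)$ for all $k\ge K$, where $K\ge1$ does not depend on $f$. The triangle inequality gives $M_K(f)\le C\|f(X_0)\|_2$. Thus, for all $k$,
$$M_k(f)^2\le C\exp\Big(a\lambda(\log_23)\sum_{i=1}^k\theta_i\Big)Ef(X_0)^2. \tag{9}$$

Take $j=\lceil\lambda i\rceil$ in the definition of $\theta_i$. By (6), $\theta_i\le\rho(3^{\lambda i})+C(2/3)^{(1-\lambda)i}$. Since $\rho$ is non-increasing and at most 1,
$$\sum_{i=1}^k\theta_i\le C+\int_0^k\rho(3^{\lambda u})\,du= C+\frac1{\lambda\log_23}\int_0^{\lambda k\log_23}\rho(2^v)\,dv\le C+\frac{1+R(3^{\lambda k})}{\lambda\log_23}.$$
Substituting this in (9) completes the proof. ∎

## 3. A crude fourth moment bound

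**Lemma 4.** *Let $3^{1/4}<L<3/2$. There is a constant $C_L$ such that, for every bounded centred $f$ and every $k\ge0$,*
$$\|T_k(f)\|_4\le C_L\big(L^k\|f(X_0)\|_4+M_k(f)s_k\big).$$

*Proof.* Write $m_k=\|T_k(f)\|_4$ and $v_k=\|T_k(f)\|_2$. Fix an integer $p\ge1$ with $\sqrt3+9\sqrt{\rho(p)}\le L^2$. For $i=0,1,2$, let $B_i$ be $A_i$ shifted $ip$ steps into the future. For $i\ne l$, the definition of $\rho$ gives
$$E[B_i^2B_l^2]\le v_k^4+\rho(p)m_k^4=:w^2,\qquad w\ge0.$$
Expanding $(B_0+B_1+B_2)^2$ and using the triangle inequality in $L^2$, we get
$$\begin{aligned}\|B_0+B_1+B_2\|_4^2&\le\|B_0^2+B_1^2+B_2^2\|_2+6w\le(3m_k^4+6w^2)^{1/2}+6w\\&\le\sqrt3\,m_k^2+9w\le L^2m_k^2+9v_k^2 .\end{aligned}$$
The sums $T_{k+1}(f)$ and $B_0+B_1+B_2$ differ by at most $6p$ terms $\pm f(X_t)$. Hence $m_{k+1}\le Lm_k+3v_k+6p\,m_0$, and so
$$m_k\le L^km_0+\sum_{j<k}L^{k-1-j}(3v_j+6p\,m_0).$$
By (6), $v_j\le C(2/3)^{k-j}M_k(f)s_k$. Since $1<L<3/2$, summing the two geometric series proves the lemma. ∎

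## 4. Truncation

Put $x_k=3^{\lambda k}$ and define the centred functions
$$f_k(y)=y\,\mathbf 1\{y^2\le x_k\}-E[X_0;X_0^2\le x_k],\qquad \bar f_k=\mathrm{id}-f_k .$$
By Lemma 3 and (4),
$$M_k(\bar f_k)^2\le Ce^{aR(x_k)}E[X_0^2;X_0^2>x_k]\to0 .$$
In particular, $M_k(f_k)\le1+M_k(\bar f_k)$ is bounded.

Next, $\|f_k(X_0)\|_4\le2(x_kEX_0^2)^{1/4}=C\,3^{\lambda k/4}$. Since $\lambda<1$, we can fix $L\in(3^{1/4},3/2)$ with $3^{\lambda/4}L<\sqrt3$. Then $L^k\|f_k(X_0)\|_4/s_k\to0$, because $s_{k+1}/s_k\to\sqrt3$. So Lemma 4 gives $\|T_k(f_k)\|_4\le Cs_k$.

With $U_k=T_k(f_k)/s_k$ and $V_k=T_k(\bar f_k)/s_k$, we have proved
$$S_{3^k}/s_k=U_k+V_k,\qquad \|U_k\|_4\le C,\qquad\|V_k\|_2\to0. \tag{10}$$

## 5. End of the proof of Theorem 1

**One block.** Let $\varphi_k$ be the characteristic function of $S_{3^k}/s_k$, which has mean 0 and variance 1. For real $y=y_1+y_2$,
$$|e^{\mathrm iy}-1-\mathrm iy+y^2/2|\le\min(|y|^3,y^2)\le8|y_1|^3+4y_2^2 .$$
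Also $|e^{-u^2/2}-1+u^2/2|\le|u|^3$. So (10) gives, for every real $u$,
$$\limsup_{k\to\infty}|\varphi_k(u)-e^{-u^2/2}|\le C|u|^3. \tag{11}$$

**A fixed number of blocks.** Take $f=\mathrm{id}$, fix an integer $b\ge1$, and put
$$Z_{k,b}=\frac{A_0+\dots+A_{b-1}}{\sqrt b\,s_k}=\frac{S_{b3^k}}{\sqrt b\,s_k}.$$
By (5) and stationarity, $|E[A_iA_l]|\le\theta_ks_k^2$ for $i\ne l$. Hence $\|Z_{k,b}\|_2\to1$ as $k\to\infty$.

Let $W$ be a complex function of $A_1,A_2,\dots$ with $|W|\le1$. Replace $A_0$ by $A'$ as in (5), and apply the definition of $\rho$ to real and imaginary parts. This gives
$$\big|E[e^{\mathrm iuA_0/s_k}W]-\varphi_k(u)\,EW\big|\le2|u|s_j/s_k+4\rho(3^j)\le(|u|+4)\theta_k .$$
Splitting off the blocks one at a time, we get $Ee^{\mathrm i\tau Z_{k,b}}=\varphi_k(\tau/\sqrt b)^b+o(1)$ for every real $\tau$. Since $|z^b-\zeta^b|\le b|z-\zeta|$ when $|z|,|\zeta|\le1$, (11) yields
$$\limsup_{k\to\infty}\big|Ee^{\mathrm i\tau Z_{k,b}}-e^{-\tau^2/2}\big|\le C|\tau|^3/\sqrt b. \tag{12}$$

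**Arbitrary lengths.** Fix an integer $D\ge1$. For $N\ge D$, choose $k$ with $D3^k\le N<D3^{k+1}$. Write $N=b3^k+r$ with $D\le b<3D$ and $0\le r<3^k$. As $N\to\infty$, we have $k\to\infty$ while $b$ stays in a finite set.

The ternary expansion of $r$ and (6) give $\|S_N-S_{b3^k}\|_2\le2\sum_{j<k}s_j\le Cs_k$. So $Y_N=S_N/(\sqrt b\,s_k)$ satisfies
$$\|Y_N-Z_{k,b}\|_2\le \frac C{\sqrt D},\qquad\Big\|\frac{S_N}{\sigma_N}-Y_N\Big\|_2=\big|1-\|Y_N\|_2\big|\le \frac C{\sqrt D}+o(1).$$
Together with (12), this gives
$$\limsup_{N\to\infty}\big|Ee^{\mathrm i\tau S_N/\sigma_N}-e^{-\tau^2/2}\big|\le\frac{C(|\tau|+|\tau|^3)}{\sqrt D}.$$
Let $D\to\infty$ and apply Lévy's continuity theorem. This proves Theorem 1, and with it Theorem M. ∎

## 6. Logarithmic mixing rates

Corollary 2 also improves the explicit criteria of [5, Corollary 2.3]. Assume (1), and suppose that $\rho(n)\le\alpha(\log_2n)^{-\beta}$ for all large $n$, where $\alpha>0$. Write $\log_2^+y=\log_2\max(y,1)$.

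* If $\beta=1$, then $R(n)\le\alpha\ln\log_2n+O(1)$. So the CLT holds if $E[X_0^2(\log_2^+|X_0|)^\gamma]<\infty$ for some $\gamma>a_0\alpha$. The previous condition was $\gamma\ge2\alpha$.

* If $0<\beta<1$, then $R(n)\le\frac{\alpha}{1-\beta}(\log_2n)^{1-\beta}+O(1)$. So the CLT holds if, for some $a>a_0$,
$$E\Big[X_0^2\exp\Big(\frac{a\alpha}{1-\beta}\big(2\log_2^+|X_0|\big)^{1-\beta}\Big)\Big]<\infty .$$
In [5] this is obtained for $a=2$ and $\beta>1/2$. The extension to smaller $\beta$ is left open there (Remark 2.5(i)).

We do not claim that $a_0$ is optimal.
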